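\documentclass[aps,prb,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{Orbital dependence of exciton energies in tight-binding quantum dots:\\ sharp size laws and reduction to bulk constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Empirical tight-binding theory leaves its basis orbitals unspecified, although electron-hole interactions depend on them. We determine this dependence analytically for passivated quantum dots of any shape, keeping all multicenter integrals and all electron-hole configurations. For a strongly confined exciton in a dot of radius $R$, with Coulomb strength $g$, the orbitals affect the levels only through finitely many bulk constants, up to an error $O(gR^{-7/2})$. Eight real constants suffice for Si, and seven for direct-gap zincblende materials. This gives an orbital-free Hamiltonian whose error is of higher order than the exchange splitting. A change of orbitals moves the levels by $O(gR^{-2})$ in general, and by $O(gR^{-3})$ if the band-edge dipoles are unchanged, as symmetry ensures in Si. Both exponents are optimal. The relative sensitivity of the exchange splitting does not tend to zero with size, so no minimum radius makes the splitting reliable for arbitrary orbitals. We also show that rescaling the Ohno formula produces a spurious term of order $gR^{-3}\ln R$, and that the long-range exchange is $O(gR^{-4})$ for an indirect gap.
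\end{abstract}
\maketitle

\section{Introduction}

Exciton spectra of semiconductor quantum dots involve two interaction scales, the Coulomb shift and the much smaller exchange splitting. Empirical tight-binding theory is widely used for both, because it retains atomic detail in very large structures. Its parameters are fitted to bulk bands and do not determine the real-space orbitals. These must be chosen separately, and one needs to know which predictions survive the choice.

Lee {\it et al.}~\cite{lee} examined this question by rescaling the onsite integrals, and with them the offsite integrals given by the Ohno formula~\cite{ohno}. The Coulomb energy of the lowest pair in Si dots became less sensitive with increasing size. They concluded that correlation effects are described reliably above a radius of 15--20~\AA. R\'o\.za\'nski and Zieli\'nski~\cite{rz} later found exchange integrals differing by a factor of about three between two nonorthogonal bases, in a dot 25~nm across. Benchamekh {\it et al.}~\cite{ben} selected orbitals by fitting optical matrix elements. These studies are numerical and concern particular orbitals. To our knowledge, there is neither an error bound covering all orbital choices nor a proof that some finite set of data is enough to fix the spectrum to fine-structure accuracy.

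We supply both for orthonormal localized orbitals. The main results are Eqs.~(\ref{R1})--(\ref{R3}), which hold for every level of the full electron-hole configuration interaction (CI) problem. Lower bounds are given in Sec.~\ref{sec:sharp}.

The operators in our effective Hamiltonian have familiar forms. Contact and dipolar exchange go back to Pikus and Bir~\cite{pb}, and Goupalov and Ivchenko~\cite{gi} separated the intra- and interatomic parts in tight-binding theory. Multipole and short-range corrections occur in envelope-function theory~\cite{foreman,phil,secchi} and in Berry-phase corrections to excitons~\cite{berry}. Absorbing short-distance structure into a few constants is the idea of effective field theory~\cite{lepage}. What we add is a proof that the list of constants is complete in the presence of an atomically abrupt surface, with a uniform remainder. Smoothness of the envelopes is derived from a spectral condition on the passivation. The tools are the Birman-Schwinger and min-max principles~\cite{rs} and mixed-derivative estimates in the spirit of Yserentant~\cite{ys}.

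\section{Theory}

\subsection{Hamiltonian and assumptions}

The primitive cell has unit volume. Orbital $n$ belongs to the atom at $x_n$, and its type $\alpha$ includes the sublattice. We set $\hat\psi_\alpha(k)=\sum_{n\in\alpha}e^{-ik\cdot x_n}\psi_n$ and write $\int_k$ for $\int d^3k/(2\pi)^3$ over the first Brillouin zone. Reciprocal lattice vectors are denoted by $G$. We make five assumptions, in which $\Lambda$ is a fixed constant.

(i) \emph{Bands.} The bulk Hamiltonian $H$ is periodic, has finite range, and has a gap $E_g=E_c-E_v>0$. The valence edge lies at $k=0$, and the conduction edge at finitely many interior points $k_\nu$ of the zone. Either edge may be degenerate. Let $d_v(k)$ and $d_c(k)$ be the distances to these points, modulo $G$. The masses are finite: every eigenvalue of $H(k)$ differs from $E_c$ by at least $d_c^2/\Lambda$, and from $E_v$ by at least $d_v^2/\Lambda$.

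(ii) \emph{Dot.} The dot retains a subspace of the orbitals on each of finitely many atoms. Its Hamiltonian $H_D$ has range and matrix elements at most $\Lambda$. For every dot state, extended by zero,
\begin{equation}
(H-H_D)\psi=\chi\Sigma\chi\psi,\qquad \|\Sigma\|\le\Lambda. \label{surf}
\end{equation}
Here $\chi$ is a function of atomic position with $0<\chi_n\le1$ and $\chi_n\le\Lambda(1+|x_n-x_m|)^2\chi_m$. If only a surface layer of fixed thickness is modified, for example by shifting or removing dangling hybrids, one can take $\chi=(1+\text{distance to the surface})^{-2}$.

(iii) \emph{Passivation.} For $|\eta|\le1/\Lambda$, the matrix $H_D+\eta\chi^2$ has no eigenvalue in $[E_v,E_c]$. Thus the bulk gap stays empty when a weak surface potential is added. This condition involves only single-particle data. The Appendix verifies it for a class of models.

(iv) \emph{Orbitals.} The $\phi_n$ are orthonormal, orbitals of one type are lattice translates, and $|\phi_n(r)|\le\Lambda e^{-|r-x_n|/\Lambda}$.

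(v) \emph{Screening.} The interaction $w$ has Fourier transform $gv(q)$, where $0<g\le1$ and $v=4\pi z(q)/q^2$. The function $z$ is radial, has Lipschitz constant at most $\Lambda$, and obeys $1/\Lambda\le z\le\Lambda$ and $|z-1|\le\Lambda q^2$. This includes the model of Resta~\cite{resta} used in Ref.~\cite{lee}.

We write $A\lesssim B$, or $A=O(B)$, for a bound whose constant depends only on $H$ and $\Lambda$. In particular, it is independent of $g$ and of the size and shape of the dot.

Let $P_c$ and $P_v$ project on the dot states above and below the gap. Put $T_c=(H_D-E_c)P_c$ and $T_v=(E_v-H_D)P_v$. A pair state is a matrix $\Psi=P_c\Psi P_v$, with the Frobenius norm and with wave function $\Psi(r,r')=\sum\Psi_{nm}\phi_n(r)\phi_m^*(r')$. The CI Hamiltonian is $E_g+T+J+K$, where $T\Psi=T_c\Psi+\Psi T_v$ and the interactions have the quadratic forms
\begin{align}
J[\Psi]&=-\iint w(r-r')\,|\Psi(r,r')|^2\,d^3r\,d^3r',\\
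K[\Psi]&=\sigma\iint w(r-r')\,\Psi^*(r,r)\Psi(r',r')\,d^3r\,d^3r'.
\end{align}
Here $\sigma=2$ for singlets and $\sigma=0$ for triplets. This is the Hamiltonian of Ref.~\cite{lee} before any integral or configuration is discarded.

Define
\begin{equation}
u_{\alpha k}(r)=\sum_{n\in\alpha}e^{-ik\cdot(r-x_n)}\phi_n(r),\qquad
M_G(k',k)_{\alpha\beta}=\int_{\rm cell}u^*_{\alpha k'}\,e^{iG\cdot r}\,u_{\beta k}\,d^3r .
\end{equation}
By (iv) and Parseval's identity, the sequence $(M_G)_G$ is square summable and depends smoothly on $(k',k)$ in that norm. Orthonormality gives $M_0(k,k)=1$. Let $\hat\Psi_{\alpha\beta}(k,p)=\sum e^{-ik\cdot x_n}\Psi_{nm}e^{ip\cdot x_m}$. Then
\begin{align}
J[\Psi]&=-g\sum_G\int_{qkp}v(q+G)\tr\big[\hat\Psi(k+q,p+q)^\dagger M_G(k+q,k)\hat\Psi(k,p)M_G(p+q,p)^\dagger\big],\label{Jk}\\
K[\Psi]&=\sigma g\sum_G\int_Q v(Q+G)\,|n(Q+G)|^2,\qquad
n(Q+G)=\int_p\tr\big[M_{-G}(p,p+Q)\hat\Psi(p+Q,p)\big].\label{Kk}
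\end{align}
The point-charge interaction $J_0$ is defined by keeping only $G=0$ in Eq.~(\ref{Jk}) and setting $M_0=1$. It does not involve the orbitals.

\subsection{Band-edge constants}

Let the columns of $U_\nu$ be orthonormal edge eigenvectors at $k_\nu$. Let $\Pi_\nu(k)$ be the smooth projector on the bands that meet there. We use the frame
\[
U_\nu(k)=\Pi_\nu(k)U_\nu\,[U_\nu^\dagger\Pi_\nu(k)U_\nu]^{-1/2},
\]
for which $U_\nu^\dagger\nabla U_\nu(k_\nu)=0$. The index $v$ denotes the corresponding valence quantities.

Fix a small $q_0$ such that the balls of radius $2q_0$ about the distinct points among $0,k_\nu$ are disjoint and inside the zone, with the frames defined on them. Let $0\le\zeta\le1$ be smooth, equal to one near $0$, and supported in $|k|<q_0$. Put $\Gamma_c=\sum_\nu\zeta(k-k_\nu)\Pi_\nu(k)$ and $\Gamma_v=\zeta(k)\Pi_v(k)$. The band-edge part of a pair state is $\Psi_0=\Gamma_c\Psi\Gamma_v$. It defines envelopes $F_\nu$ and contact amplitudes $a_\nu$:
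\begin{equation}
\hat\Psi_0(k,p)=\sum_\nu U_\nu(k)F_\nu(k,p)U_v(p)^\dagger,\qquad a_\nu(Q)=\int_pF_\nu(p+Q,p).
\end{equation}

The band form factor $m_\nu=U_\nu(k+q)^\dagger M_0(k+q,k)U_\nu(k)$ equals one at $q=0$. With $\bar k=k+q/2-k_\nu$ and summation over Cartesian indices,
\begin{equation}
m_\nu=1+iq_aD_\nu^a+iq_a\bar k_bB_\nu^{ab}-\tfrac12q_aq_bS_\nu^{ab}+O\big(|q|(|q|+|\bar k|)^2\big).\label{taylor}
\end{equation}
The same expansion, with $\bar p=p+q/2$, defines $D_v,B_v,S_v$. All these matrices are Hermitian. We call $D_\nu$ and $D_v$ the edge dipoles. Through second order, $m_\nu Fm_v^\dagger-F$ equals
\begin{align}
\mathcal P_\nu F={}&iq_a(D_\nu^aF-FD_v^a)+iq_a(\bar k_bB_\nu^{ab}F-\bar p_bFB_v^{ab})\nonumber\\
&+q_aq_b\big(D_\nu^aFD_v^b-\tfrac12S_\nu^{ab}F-\tfrac12FS_v^{ab}\big).
\end{align}
Let $\mathcal P_\nu^0$ be this polynomial for $M_0=1$.

The remaining constants are two contact matrices and, for a valley at $k_\nu=0$, an interband dipole:
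\begin{align}
Z_\nu a&=\sum_{G\ne0}v(G)\,[U_\nu^\dagger M_G(k_\nu,k_\nu)U_\nu]\,a\,[U_v^\dagger M_G(0,0)U_v]^\dagger,\label{Z}\\
\langle a,X_\nu a\rangle&=\sum_{G\ne-k_\nu}v(k_\nu+G)\,\big|\tr[U_v^\dagger M_{-G}(0,k_\nu)U_\nu a]\big|^2,\label{X}\\
t_\nu&=\nabla_Q\big[U_v^\dagger M_0(0,Q)U_\nu(Q)\big]_{Q=0}.\label{t}
\end{align}
For $k_\nu\neq0$ we set $t_\nu=0$. With $\hat Q=Q/|Q|$, these bulk constants define
\begin{align}
W_J[\Psi]&=-g\sum_\nu\Big\{\int_{qkp}\frac{4\pi}{q^2}\big\langle F_\nu(k+q,p+q),(\mathcal P_\nu-\mathcal P_\nu^0)F_\nu(k,p)\big\rangle+\int_Q\langle a_\nu,Z_\nu a_\nu\rangle\Big\},\label{WJ}\\
W_K[\Psi]&=\sigma g\sum_\nu\int_Q\Big\{\langle a_\nu,X_\nu a_\nu\rangle+4\pi\big|\tr(\hat Q\cdot t_\nu\,a_\nu)\big|^2\Big\}.\label{WK}
\end{align}
The orbital-free Hamiltonian is
\begin{equation}
H^{\rm eff}=E_g+T+J_0+W_J+W_K .
\end{equation}
It acts on the original pair space and retains the atomistic single-particle states and energies.

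\subsection{States of a passivated dot}

We first show that the confinement energy controls both the surface weight of a state and its distance from the bulk band edge.

By (iii), $1+\eta\chi(H_D-E_c)^{-1}\chi$ is invertible for $|\eta|\le1/\Lambda$. The Hermitian matrix $\chi(H_D-E_c)^{-1}\chi$ therefore has norm below $\Lambda$. Its valence part has norm at most $1/E_g$, so $\chi T_c^{-1}P_c\chi\le\Lambda+1/E_g$. For $\psi=P_c\psi$ and $\tau=\langle\psi,T_c\psi\rangle$, this gives $\|\chi\psi\|^2\lesssim\tau$. Equation~(\ref{surf}) then gives
\[
\langle\psi,(H-E_c)\psi\rangle\lesssim\tau,\qquad \|(H-E_c)\psi\|^2\lesssim\tau .
\]
Since $H-E_c$ has no spectrum in $(-E_g,0)$, assumption (i) implies $d_c^2/\Lambda\le(H-E_c)+2(H-E_c)^2/E_g$. Also,
\begin{equation}
1-\Gamma_c=Y_c\,(H-E_c)\label{Y}
\end{equation}
with $Y_c(k)$ smooth, because $1-\Gamma_c$ annihilates the edge bands near each $k_\nu$. Hence
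\begin{equation}
\|\chi\psi\|^2+\|d_c\psi\|^2+\|(1-\Gamma_c)\psi\|^2\lesssim\langle\psi,T_c\psi\rangle,\label{one}
\end{equation}
where $d_c$ acts by multiplication in $k$ space. Reversing the sign of the energy gives the same statement for holes.

For $0<\kappa\le1$, write $[\Psi]=\|(\kappa^2+T)\Psi\|$. Apply Eq.~(\ref{one}) to each index of $\Psi$, and use $(\kappa^2+T_c)\otimes(\kappa^2+T_v)\le(\kappa^2+T)^2$. The result is
\begin{equation}
\|A\Psi A'\|\lesssim[\Psi],\qquad A\in\{\kappa,\chi,d_c,1-\Gamma_c\},\quad A'\in\{\kappa,\chi,d_v,1-\Gamma_v\}.\label{two}
\end{equation}

Short-range terms are measured by the norm $\|\Psi\|_*^2=\int_Q\big(\int_p|\hat\Psi(p+Q,p)|\big)^2\le\|\Psi\|^2$. For fixed types $\alpha,\beta$ and a fixed separation $x_n-x_m=b$, Parseval's identity gives
\begin{equation}
\sum|\Psi_{nm}|^2=\int_Q\Big|\int_pe^{ip\cdot b}\,\hat\Psi_{\alpha\beta}(p+Q,p)\Big|^2\le\|\Psi\|_*^2 .\label{bond}
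\end{equation}
For $d=d_c$ or $d_v$, we have $\int_pd^{-2}\lesssim1$ and $\int_p(\kappa+d)^{-4}\lesssim1/\kappa$. The Cauchy-Schwarz inequality in $p$ therefore bounds $\|\Psi\|_*$ by a constant times each of $\|d_c\Psi\|$, $\|\Psi d_v\|$, and $\kappa^{-1/2}\|(\kappa+d_c)\Psi(\kappa+d_v)\|$. With Eq.~(\ref{two}),
\begin{gather}
\|\Psi\|_*\lesssim\kappa^{-1/2}[\Psi],\label{c1}\\
\|d_c\Psi\|_*+\|\Psi d_v\|_*+\|\chi\Psi\|_*+\|\Psi-\Psi_0\|_*\lesssim[\Psi].\label{c2}
\end{gather}

For dipolar terms we use Hardy's inequality on the zone. For nonnegative periodic $f,f'$,
\begin{equation}
\int_{qp}\frac{f(p+q)f'(p)}{|q|}\lesssim\|df\|_2\,\|df'\|_2 .\label{hardy}
\end{equation}
It follows from the Schur test with weight $d^{-3/2}$, since $\int_q|q|^{-1}d(p+q)^{-5/2}\lesssim d(p)^{-1/2}$. For pair states we apply Cauchy-Schwarz in the momentum of one particle and Eq.~(\ref{hardy}) in that of the other.

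We call a normalized pair state \emph{soft} if $[\Psi]\le4\kappa^2$. For such a state, the bounds (\ref{c1}) and (\ref{c2}) are $O(\kappa^{3/2})$ and $O(\kappa^2)$. Section~\ref{sec:low} shows that low-lying CI eigenstates are soft.

\subsection{Coulomb interaction}

For soft states we prove
\begin{equation}
J[\Psi]=J_0[\Psi]+W_J[\Psi]+O(g\kappa^{7/2}).\label{Jexp}
\end{equation}
Write $J-J_0=J_r+J_s$, where $J_r$ contains the terms with $G\ne0$.

The kernel of $J_r/g$ is bounded and Lipschitz. Replacing $\Psi$ by $\Psi_0$ therefore costs $O(g\|\Psi\|_*\|\Psi-\Psi_0\|_*)=O(g\kappa^{7/2})$. After this replacement $|q|<2q_0$, and both electron momenta lie in the same valley. Put
\[
s=|k-k_\nu|+|p|+|q|\lesssim d_c(k)+d_v(p)+d_v(p+q).
\]
By Eqs.~(\ref{c1}) and (\ref{c2}), any kernel of size $O(gs)$ contributes $O(g\kappa^{7/2})$. We may thus evaluate the kernel and the frames at $s=0$. This gives the $Z_\nu$ term of Eq.~(\ref{WJ}).

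The singular part is
\[
J_s\Psi=-g\int_qv(q)\big[(\rho_q-e_q)\Psi\rho_q^\dagger+e_q\Psi(\rho_q-e_q)^\dagger\big],
\]
where $(\rho_q)_{nm}=\langle\phi_n|e^{iq\cdot r}|\phi_m\rangle$ and $e_q={\rm diag}(e^{iq\cdot x_n})$. Its momentum kernel is $O(g/|q|)$. This is square integrable, so Young's inequality gives $\|J_s\Psi\|\lesssim g\|\Psi\|_*$.

With $\Psi'=\Psi+\Psi_0$, we have $J_s[\Psi]-J_s[\Psi_0]={\rm Re}\,\langle\Psi-\Psi_0,J_s\Psi'\rangle$. Split $\Psi-\Psi_0=(1-\Gamma_c)\Psi+\Gamma_c\Psi(1-\Gamma_v)$. By Eqs.~(\ref{surf}) and (\ref{Y}),
\begin{equation}
(1-\Gamma_c)\Psi=Y_cT_c\Psi+\chi\,(\chi^{-1}Y_c\chi\Sigma)\,\chi\Psi .\label{split}
\end{equation}
The first term has norm $O(\kappa^2)$ and contributes $O(g\kappa^{7/2})$.

The second term is the surface contribution. The matrices $Y_c$, $\Gamma_c$, $\rho_q$, and $(\rho_q-e_q)/|q|$ decay faster than any power of $|x_n-x_m|$, uniformly in $q$. For the last one this uses orthonormality. By (ii) and the Schur test, they remain bounded after conjugation by $\chi^{\pm1}$. We can therefore move the leftmost $\chi$ in Eq.~(\ref{split}) onto the other copy of $\Psi$. Let $f(p)=\|\chi\hat\Psi(\cdot,p)\|$, with only the hole index transformed. The contribution is at most a constant times
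\[
g\int_{qp}\frac{f(p+q)f(p)}{|q|}\lesssim g\|\chi\Psi d_v\|^2\lesssim g\kappa^4 .
\]
The term $\Gamma_c\Psi(1-\Gamma_v)$ is treated in the same way, with the particles interchanged. Hence $J_s[\Psi]=J_s[\Psi_0]+O(g\kappa^{7/2})$.

In $J_s[\Psi_0]$ we insert Eq.~(\ref{taylor}) and $z=1+O(q^2)$. This gives the first term of Eq.~(\ref{WJ}) and an error kernel $O(gs^2/|q|)$. The triangle inequality gives
\[
\frac{s^2}{|q|}\lesssim\frac{d_c(k)d_c(k+q)+d_v(p)d_v(p+q)}{|q|}+s .
\]
By Eq.~(\ref{hardy}), the fraction contributes $O(g\|d_c\Psi d_v\|^2)=O(g\kappa^4)$. The term $s$ was bounded above. This proves Eq.~(\ref{Jexp}).

The same inequalities give the size of each term in $W_J$ and $W_K$. Terms linear in the edge dipoles have kernels $O(g/|q|)$ and are $O(g\kappa^2)$. The $B$ terms have kernels $O(gs/|q|)$ and are $O(g\kappa^3)$. All other terms are $O(g\|\Psi\|_*^2)=O(g\kappa^3)$. In these three bounds the orbitals enter only through the coefficient of the term.

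\subsection{Exchange interaction}\label{sec:ex}

For soft states we prove
\begin{equation}
K[\Psi]=W_K[\Psi]+O(g\kappa^{7/2}).\label{Kexp}
\end{equation}
We estimate the amplitude $v^{1/2}n$ of Eq.~(\ref{Kk}) in $L^2$.

On $|Q+G|\ge2q_0$, the factor $v^{1/2}$ is bounded and Lipschitz. Square summability of $M_G$ bounds the norm of the amplitude there by $O(\|\Psi\|_*)$. We replace $\Psi$ by $\Psi_0$ and evaluate the smooth factors at $p=0$, $Q=k_\nu$. By Eq.~(\ref{c2}), the amplitude changes by $O(\kappa^2)$. The square of what remains gives the $X_\nu$ term.

For $G=0$ and $|Q|<2q_0$ we must control $n(Q)/|Q|$. The part with $M_0$ replaced by one is $\Tr(\Psi e_{-Q})$, the transform of the monopole exchange charge of Refs.~\cite{lee,fran}. Set $\Xi=(E_g+T)^{-1}\Psi$. Then $\Psi=[H_D,\Xi]$, which gives the continuity equation
\[
\Tr(\Psi e_{-Q})=\Tr\big(\Xi\,[e_{-Q},H_D]\big).
\]
Within the dot, $H_D-H$ has finite range and matrix elements $O(\chi_n\chi_m)$. The commutator supplies a factor $O(|Q|)$ for each of the finitely many bond types. Parseval's identity and Eq.~(\ref{bond}) then give
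\begin{equation}
\frac{n(Q)}{|Q|}=\int_p\tr\Big[\frac{M_0(p,p+Q)-1}{|Q|}\hat\Psi(p+Q,p)+\frac{H(p+Q)-H(p)}{|Q|}\hat\Xi(p+Q,p)\Big]+O_{L^2}\big(\|\chi\Xi\|_*\big).\label{cont}
\end{equation}
Both fractions are bounded, and $[\Xi]\lesssim[\Psi]$. For every pair state we thus have
\begin{equation}
\|v^{1/2}n\|_2\lesssim\min\big(\|\Psi\|,\ \kappa^{-1/2}[\Psi]\big).\label{Kb}
\end{equation}

For a soft state the remainder in Eq.~(\ref{cont}) is $O(\kappa^2)$. Moreover, $\|\Xi-\Psi/E_g\|_*\lesssim\|T\Psi\|\lesssim\kappa^2$. At the same cost we may therefore replace $\Psi$ by $\Psi_0$ and $\Xi$ by $\Psi_0/E_g$.

For an indirect gap, $\hat\Psi_0(p+Q,p)$ vanishes when $|Q|<2q_0$, and only the error remains. For a valley at $k_\nu=0$, we expand the fractions and frames about $p=Q=0$. The error kernel is $O(|p|+|Q|)$ and again costs $O(\kappa^2)$. Differentiating the band eigenvalue equation gives $U_v^\dagger(\nabla H)U_\nu=E_gU_v^\dagger\nabla U_\nu$. The two terms of Eq.~(\ref{cont}) thus combine into $\tr(\hat Q\cdot t_\nu\,a_\nu)$.

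The whole amplitude has norm $O(\kappa^{3/2})$ and has been determined up to $O(\kappa^2)$. Squaring proves Eq.~(\ref{Kexp}).

\subsection{Low-lying correlated states}\label{sec:low}

The kernels of $J$ and $J_0+W_J$ are $O(g/q^2)$. Split them at $|q|=\kappa$. The inner part has $L^1$ norm $O(g\kappa)$, and the outer part has $L^2$ norm $O(g\kappa^{-1/2})$. By Young's inequality, their action on $\Psi$ has norm $O(g\kappa\|\Psi\|+g\kappa^{-1/2}\|\Psi\|_*)$. Equations~(\ref{Kb}) and (\ref{c1}) bound the actions of $K$ and $W_K$ by $O(g\kappa^{-1/2}[\Psi])$. Consequently, either the exact or the effective interaction $V$ satisfies
\begin{equation}
\|V\|\lesssim g,\qquad \|V\Psi\|\le\frac{C_0g}{2\kappa}\,[\Psi],\label{rel}
\end{equation}
with $C_0$ depending only on $H$ and $\Lambda$.

Let $\varepsilon_j$ be the $j$th eigenvalue of $T$, that is, the confinement energy of the $j$th noninteracting pair. Suppose
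\begin{equation}
3\varepsilon_j+C_0^2g^2\le\kappa^2\le1 .\label{kappa}
\end{equation}
Equation~(\ref{rel}) and operator monotonicity of the square root give $|V|\le\frac12(\kappa^2+T)$. The first $j$ eigenvalues of $T+V$ then lie in $[-\kappa^2/2,\kappa^2]$. A normalized state in the span of their eigenvectors obeys $[\Psi]\le2\kappa^2+\frac12[\Psi]$. It is therefore soft.

\section{Results}

\subsection{Dependence on the basis orbitals}

Let $E_j$ and $E_j^{\rm eff}$ be the ordered eigenvalues of the CI Hamiltonian and of $H^{\rm eff}$, for either spin. Define the orbital-independent scale $\kappa_j=(\varepsilon_j+g^2)^{1/2}$. Let $E_j'$ be the CI levels for a second orbital set. Let $\delta_1$ be the largest difference between the edge dipoles of the two sets, and $\delta_2$ the largest difference between their other constants.

\emph{Under assumptions (i)--(v), for every dot and every level $j$,}
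\begin{align}
|E_j-E_j^{\rm eff}|&\lesssim g\kappa_j^{7/2},\label{R1}\\
|E_j-E_j'|&\lesssim g\big(\delta_1\kappa_j^2+\delta_2\kappa_j^3+\kappa_j^{7/2}\big),\label{R2}\\
0\le E_j^{\rm singlet}-E_j^{\rm triplet}&\lesssim g\kappa_j^3 .\label{R3}
\end{align}

To prove these bounds, take $\kappa^2=3\varepsilon_j+C_0^2g^2$. If $\kappa>1$, they follow from $\|V\|\lesssim g$ and $K\ge0$. Otherwise, use the first $j$ eigenvectors of one Hamiltonian as a trial space for the other, and then reverse the roles. All normalized trial states are soft. Equations~(\ref{Jexp}) and (\ref{Kexp}) and the min-max principle give Eq.~(\ref{R1}). Adding the term-by-term bounds on $W_J$ and $W_K$ gives Eq.~(\ref{R2}). Equation~(\ref{R3}) follows from $K\ge0$ and Eq.~(\ref{Kb}). No separation between levels is needed.

If the dot agrees with the bulk in a ball of radius $R$, the Appendix shows that $\varepsilon_j\le C_jR^{-2}$. The exciton Bohr radius is proportional to $1/g$. For fixed $j$ and bounded $gR$, we may therefore replace $\kappa_j$ by $1/R$. Relative to the Coulomb scale $g/R$, the three terms in Eq.~(\ref{R2}) are then of order $R^{-1}$, $R^{-2}$, and $R^{-5/2}$. In larger dots the bounds remain valid, with $\kappa_j$ of order $g$.

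Symmetry leaves few independent constants (Table~\ref{tab}). Take real orbitals that respect the space group, and a valence triplet at $k=0$. The Cartesian trace of $S$ gives a $q$-independent kernel in Eq.~(\ref{WJ}) and can be absorbed into $Z_\nu$.

Time reversal makes $D_v$ and $S_v$ real symmetric, and $B_v$ imaginary antisymmetric. On the triplet, symmetric matrices transform as $A_1+E+T_2$ and antisymmetric matrices as $T_1$. Under $T_d$, a vector transforms as $T_2$, a general tensor as $A_1+E+T_1+T_2$, and a traceless symmetric tensor as $E+T_2$. This leaves one constant in $D_v$, one in $B_v$, and two in traceless $S_v$. Inversion removes $D_v$ in Si.

For an $s$-like conduction edge, $D_\nu$, $B_\nu$, and traceless $S_\nu$ vanish. Each of $Z_\nu$ and $X_\nu$ is a scalar, and $t_\nu$ is fixed by one imaginary number. In Si, inversion combined with time reversal makes $m_\nu$ real, so $D_\nu=B_\nu=0$. The valley group $C_{4v}$ allows one constant in traceless $S_\nu$. It splits the triplet into two inequivalent representations, which leaves two constants in each of $Z_\nu$ and $X_\nu$. The six valleys are related by symmetry.

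\begin{table}[h]
\caption{Numbers of real constants sufficient to describe the orbital dependence to the accuracy of Eq.~(\ref{R1}). As in Ref.~\cite{lee}, spin-orbit coupling is omitted.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lcccccccc}
 &$D_v$&$B_v$&traceless $S_v$&traceless $S_\nu$&$Z_\nu$&$X_\nu$&$t_\nu$&Total\\ \hline
Si&0&1&2&1&2&2&0&8\\
InAs, zincblende CdSe&1&1&2&0&1&1&1&7
\end{tabular}
\end{ruledtabular}
\end{table}

Two orbital sets that share these numbers give the same levels to $O(g\kappa_j^{7/2})$, however different they are otherwise. For a given band model and screening function, the numbers can be obtained from one bulk calculation and used for every size, shape, and admissible passivation.

\subsection{Optimality of the size laws}\label{sec:sharp}

\emph{The order $gR^{-2}$ is attained.} Take two uncoupled nearest-neighbor bands on a cubic lattice, with $z=1$. Let the hopping magnitudes along the axes be $(1,2,1)$ for the electron and $(2,1,1)$ for the hole. The dot consists of two boxes with sides $(R,2R,R)$ and $(2R,R,R)$, stacked along the third axis with a gap $R$ between them. It satisfies (iii) by the Appendix.

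In units of $\pi^2/R^2$, the lowest electron energies in the two boxes tend to $5/2$ and $13/4$. The hole energies tend to $13/4$ and $5/2$. The ground pair is thus nondegenerate, with its particles in different boxes. Use small spherical orbitals with disjoint supports, and displace all hole orbitals by $+1/4$ or by $-1/4$ along the third axis. By Newton's theorem the orbitals interact as point charges. Between the two choices, every relevant $1/r$ changes by an amount of order $R^{-2}$, with the same sign. As $g\to0$, first-order perturbation theory gives $|E_1-E_1'|/g\ge cR^{-2}$ with $c>0$.

\emph{The order $gR^{-3}$ is attained in a broad class of band models.} Suppose that each conduction valley is nondegenerate and has weight on every atom of the cell, and that $z(q)\to z_\infty$ at large $q$. Let $\Omega$ be a bounded, connected Lipschitz domain. Consider dots that fill $R\Omega$ and agree with the bulk, up to a surface layer of fixed thickness, and that obey (ii) and (iii) with one $\Lambda$. Take the strong-confinement limit $R\to\infty$, $gR\to0$. The Appendix proves that ground states of either spin satisfy
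\begin{equation}
\liminf R^3\mathcal N\ge n_\Omega>0,\qquad \mathcal N=\sum_\nu\int_Q|a_\nu|^2,\label{N}
\end{equation}
with $n_\Omega$ independent of the orbitals.

On each atom choose orthonormal functions $f_\alpha$, each a polynomial times a smooth radial bump, with disjoint supports for different atoms. They can have $s$, $p$, and $s^*$ symmetry. For $\lambda\ge1$, let $\Phi_\lambda$ be the orbital set $\lambda^{3/2}f_\alpha(\lambda(r-x_n))$. Let $c_l$ and $b_l$ be the combinations of the $f_\alpha$ on atom $l$ with coefficients $U_\nu$ and $U_va^\dagger$. As $\lambda\to\infty$,
\begin{align*}
\lambda^{-1}\langle a,X_\nu a\rangle&\to z_\infty\sum_l\iint\frac{(c_l^*b_l)(r)\,(c_lb_l^*)(r')}{|r-r'|}\,d^3r\,d^3r',\\
\lambda^{-1}\langle a,Z_\nu a\rangle&\to z_\infty\sum_l\iint\frac{|c_l(r)|^2\,|b_l(r')|^2}{|r-r'|}\,d^3r\,d^3r'.
\end{align*}
Indeed, Eqs.~(\ref{Z}) and (\ref{X}) become Riemann sums in $G/\lambda$. Small and large $|G|/\lambda$ can be cut off smoothly with arbitrarily small error. Poisson summation then shows that cross terms between different atoms vanish in the limit. A product of nonzero polynomials is nonzero, so both limits are positive for $a\ne0$. Thus $X_\nu,Z_\nu\ge c\lambda$ for large $\lambda$.

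Let $\Delta=E_1^{\rm singlet}-E_1^{\rm triplet}$. Using the singlet ground state as a triplet trial state gives $\Delta\ge K[\Psi^{\rm singlet}]$. Fix a large $\lambda$ and let $R\to\infty$. Equations~(\ref{Kexp}) and (\ref{N}), and Eq.~(\ref{R3}) for any fixed orbital set $\Phi$, give
\begin{equation}
\liminf\frac{R^3\Delta(\Phi_\lambda)}{g}\ge2c\lambda n_\Omega,\qquad
\limsup\frac{R^3\Delta(\Phi)}{g}<\infty .\label{nogo}
\end{equation}
One fixed change of orbitals can therefore multiply the exchange splitting by more than any prescribed factor, in all sufficiently large dots of the sequence. The size criterion of Ref.~\cite{lee} cannot extend to exchange. Sensitivity of the kind observed in Ref.~\cite{rz} persists even for exactly orthonormal orbitals.

Suppose also that $\Phi$ and $\Phi_\lambda$ have zero edge dipoles. This holds for all symmetric orbitals in Si. In zincblende it holds for the $sp^3s^*$ sets $\Phi_\lambda$, because each edge state has definite parity about each atom. Use the triplet ground state of $\Phi$ as a trial state for $\Phi_\lambda$. The constants $B$ and $S$ stay bounded as $\lambda$ grows, so Eq.~(\ref{Jexp}) gives
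\begin{equation}
\liminf\frac{R^3}{g}\big[E_1^{\rm triplet}(\Phi)-E_1^{\rm triplet}(\Phi_\lambda)\big]\ge c\lambda n_\Omega-C,
\end{equation}
with $C$ independent of $\lambda$. The exponent three is therefore optimal for the Coulomb shift as well.

\subsection{The Ohno formula}

In the test of Ref.~\cite{lee}, multiplying the onsite integrals by a factor divides the lengths $\ell$ in the offsite formula $g(r^2+\ell^2)^{-1/2}$ by that factor. At large $r$, the change has a single sign and is of order $g/r^3$.

Take the lowest noninteracting pair in the dots of Eq.~(\ref{N}). Let $P(L)$ be the probability that the electron and hole cells differ by $L$. In Eq.~(\ref{bond}), replace the exponential by one and $\Psi$ by $\Psi_0$, and evaluate the frames at the edges. Equation~(\ref{c2}) gives
\[
P(L)^{1/2}=\mathcal N^{1/2}+O\big((1+|L|)R^{-2}\big).
\]
Hence $P(L)\ge c'R^{-3}$ for $|L|\le c'R^{1/2}$, with some $c'>0$. We also have $P(L)=O(R^{-3})$ for all $L$, and $\sum_LP(L)=1$. It follows that $\sum_{L\ne0}P(L)|L|^{-3}$ lies between two positive multiples of $R^{-3}\ln R$. Onsite and near-neighbor integrals contribute only $O(gR^{-3})$.

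The test thus changes the Coulomb energy by an amount of exact order $gR^{-3}\ln R$. By Eq.~(\ref{Jexp}), any actual change between symmetric orbital sets in Si gives $O(gR^{-3})$. The logarithm is an artifact of the interpolation formula.

\subsection{Size and range of the exchange interaction}

For an indirect gap, Sec.~\ref{sec:ex} shows that wave vectors below $2q_0$ contribute only $O(g\kappa_j^4)$ to the exchange energy of the $j$th state. This is one power smaller than the contact term. Since $q_0$ is fixed by the bulk bands, it establishes, in momentum space, the size-independent range inferred numerically for Si~\cite{lee,luo}.

For a direct gap, the long-range part is the $t_\nu$ term of Eq.~(\ref{WK}). It includes the monopole contribution of Ref.~\cite{fran} and is still $O(g\kappa_j^3)$. Luo {\it et al.}~\cite{luo} found a splitting proportional to $R^{-2}$ in pseudopotential calculations for InAs. By Eq.~(\ref{R3}), such a law cannot be the strong-confinement asymptote of any passivated tight-binding model considered here.

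\section{Summary}

The basis orbitals affect the correlated exciton levels of a passivated dot only through finitely many bulk constants, up to $O(g\kappa_j^{7/2})$. Without matching these constants, the uncertainty in strong confinement is $O(gR^{-2})$, or $O(gR^{-3})$ when the edge dipoles agree. Both orders are attained. Increasing the size therefore stabilizes the Coulomb shift but not the exchange splitting. Matching eight constants in Si, or seven in zincblende, stabilizes both.

We have not evaluated the prefactors, so the bounds do not give a threshold radius in \aa ngstr\"oms. The remainder exponent $7/2$ is not claimed to be optimal. Condition (iii) is a hypothesis that we have not checked for the parameter sets of Ref.~\cite{lee}. The analysis concerns one electron-hole pair, a common Hamiltonian for both carriers, and screening without image charges.

\appendix
\section*{Appendix}

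\emph{Models satisfying (iii).} On a cubic lattice, divide the orbitals of each site into an upper and a lower group. Suppose that the diagonal blocks of $H$ obey $H_{++}\ge E_c-c\nabla^2$ and $H_{--}\le E_v+c\nabla^2$, where $\nabla^2$ is the lattice Laplacian and $c>0$. The groups may be coupled. Restrict $H$ to one box, or to several separated by more than the hopping range.

The discrete Hardy inequality states that $\sum_{n\ge1}|\psi_n-\psi_{n-1}|^2\ge\sum_{n\ge1}|\psi_n|^2/(4n^2)$ when $\psi_0=0$. Applying it from each face gives $-\nabla^2\ge c'\chi^2$ on the dot, independently of size. For $|\eta|<cc'$ and $E\in[E_v,E_c]$, the matrix $H_D+\eta\chi^2-E$ has one positive definite and one negative definite diagonal block. Its Schur complement is definite, so it is invertible.

\emph{Confinement energies.} For a smooth vector function $h$ with compact support in $\Omega$, define
\[
\psi^h_n=R^{-3/2}e^{ik_\nu\cdot x_n}\Big[U_\nu h-\frac iR\nabla U_\nu(k_\nu)\cdot\nabla h\Big]_\alpha(x_n/R).
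\]
The matrix $U_\nu(k)^\dagger(H(k)-E_c)U_\nu(k)$ is nonnegative and vanishes at $k_\nu$, so it has no linear term. Its quadratic part is the symbol of the elliptic effective-mass operator $\mathcal H_\nu$. Taylor expansion over the finite hopping range gives
\begin{equation}
[(H-E_c)\psi^h]_n=R^{-7/2}e^{ik_\nu\cdot x_n}\big[(\mathcal Dh)_\alpha(x_n/R)+O_h(1/R)\big],\label{packet}
\end{equation}
where $\mathcal D$ is a second-order differential operator with $U_\nu^\dagger\mathcal D=\mathcal H_\nu$. For large $R$ we have $H_D\psi^h=H\psi^h$. The valence component of $\psi^h$ then contributes only $O_h(R^{-4})$ to its squared norm and to its energy.

Use $P_c\psi^h$ and the analogous hole packets in the min-max principle. For $\Omega$ a ball, this gives $\varepsilon_j\le C_jR^{-2}$. For general $\Omega$ it gives $\limsup R^2\varepsilon_1\le\mu$, where $\mu$ is the lowest Dirichlet eigenvalue of $\bigoplus_\nu(\mathcal H_\nu+\mathcal H_v)$ on $\Omega\times\Omega$.

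\emph{Proof of Eq.~(\ref{N}).} Let $\Psi$ be a normalized ground state, with or without interaction. Since $gR\to0$, Eq.~(\ref{kappa}) holds for large $R$ with $\kappa=c_0/R$, where $c_0$ is independent of the orbitals. By Eq.~(\ref{rel}), $\|V\Psi\|=o(R^{-2})$, and the same holds for a ground state of $T$. Thus $\mu_R=R^2(E_1-E_g)$ is bounded, $\limsup\mu_R\le\mu$, and
\begin{equation}
\|(R^2T-\mu_R)\Psi\|\to0 .\label{lim}
\end{equation}
Define the rescaled envelopes
\[
f_\nu^R(y,y')=R^3\int_{kp}e^{iR(k-k_\nu)\cdot y-iRp\cdot y'}F_\nu(k,p).
\]
By Eq.~(\ref{two}), their total $L^2$ norm tends to one, and $\|(1+|\nabla_y|)(1+|\nabla_{y'}|)f_\nu^R\|_2$ is bounded. The envelopes are obtained from $\Psi$ by convolution with fixed, rapidly decaying kernels. Their weight outside any neighborhood of $\overline\Omega\times\overline\Omega$ therefore tends to zero. By Rellich's theorem, every subsequence has a further subsequence converging in $L^2$ to a normalized $f$. Since $\Omega$ is Lipschitz, $f\in H^1_0(\Omega\times\Omega)$.

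Test Eq.~(\ref{lim}) against products of electron and hole packets, using Eq.~(\ref{packet}) and $\|\Psi-\Psi_0\|\to0$. The limit $f$ is a Dirichlet eigenfunction with eigenvalue at most $\mu$, and so is a ground state. Each $\mathcal H_\nu$ is scalar and has a simple, positive ground state $\varphi_\nu$. Hence $f_\nu(y,y')=\varphi_\nu(y)h_\nu(y')^\dagger$, with at least one $h_\nu\ne0$.

The form $\sum_\nu\int|f_\nu(y,y)|^2d^3y$ is thus positive definite on the finite-dimensional ground space. Let $n_\Omega$ be its minimum on the unit sphere. Restriction to the diagonal is bounded in the mixed-derivative norm above, by the argument leading to Eq.~(\ref{c1}). Since $R^3\mathcal N=\sum_\nu\int|f_\nu^R(y,y)|^2d^3y$, weak lower semicontinuity proves Eq.~(\ref{N}).

\end{document}
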